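\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\rd}{\partial}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bom}{\mathbf{m}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Stability range of helical states]{The stability range and sharp time decay for helical states of the Landau--Lifshitz--Gilbert equation}
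\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which helical states of the Landau--Lifshitz--Gilbert equation with Dzyaloshinskii--Moriya interaction are stable under localized perturbations. The helix with wave number $\ka>0$ is stable if and only if $0<\ka<1$ in dimension one, and $\frac12\le\ka\le1$ in dimensions two and three. In this range we prove asymptotic stability in $H^s$ with no integrability assumption, and optimal decay rates for data in $L^p$, $1\le p\le 2$. The ground state $\ka=\frac12$ is included; it relaxes more slowly than the heat flow in dimensions two and three. For every other $\ka$, perturbations arbitrarily small in $L^1\cap H^s$ grow to a fixed size in $L^\infty$. This includes the spectrally stable helix $\ka=1$ on the line, which was previously stated to be stable.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

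\subsection{Introduction and main results}
This paper concerns the Landau--Lifshitz--Gilbert (LLG) equation
\begin{equation}\label{LLG}
\rd_t\bn=\bn\times E'[\bn]+\al\,\bn\times(\bn\times E'[\bn])
\end{equation}
for a map $\bn\colon[0,\infty)\times\R^d\to\mathbb S^2$. Here $d\in\{1,2,3\}$, the damping $\al$ is positive, and
\[
E[\bn]=\frac12\int_{\R^d}\big(|\nabla\bn|^2+\bn\cdot\nabla\times\bn\big)\,dx .
\]
The second term is the Dzyaloshinskii--Moriya interaction (DMI). Derivatives $\rd_j$ with $j>d$ are read as zero, and $E'[\bn]$ is the part of $-\Delta\bn+\nabla\times\bn$ tangent to the sphere. Each helical state
\[
\bh^\ka(x)=(0,\cos\ka x_1,\sin\ka x_1),\qquad\ka>0,
\]
is a stationary solution. Its energy density $\frac12\ka(\ka-1)$ is least at $\ka=\frac12$, and $\bh^{1/2}$ is the formal ground state; see \cite{LM}.

Shimizu \cite{Sh} studied solutions of the form
\begin{equation}\label{pert}
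\bn=\bh^\ka+\bom,\qquad\bom(0)=\bom_0,
\end{equation}
for $\ka=1$. Theorem 1 of \cite{Sh} states that if $\bom_0$ is small in $L^1\cap H^s$, then $\bom$ decays like $t^{-d/4}$ in $H^s$ and like $t^{-d/2}$ in $L^\infty$. The method needs the linearized operator to be complex linear, which happens only for $\ka=1$. We know of no nonlinear stability result for another wave number, and in particular none for the ground state. Here we settle the question for all $\ka>0$.

Fix an integer $s\ge2$ and put $k=\lfloor s-\frac{d+1}2\rfloor$. We call $\bom_0\in H^s(\R^d\colon\R^3)$ \emph{admissible} if $|\bh^\ka+\bom_0|\equiv1$. The following local result is proved in Appendix \ref{SA}.

\begin{prop}[Local well-posedness]\label{P1}
If $\bom_0$ is admissible and $\|\bom_0\|_{L^\infty}<\frac12$, then \eqref{LLG}--\eqref{pert} has a solution $\bom\in C([0,T]\colon H^s)$ for some $T>0$. It is unique in this class as long as $\|\bom(t)\|_{L^\infty}<\frac12$.
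\end{prop}

Define
\[
I_1=(0,1),\qquad I_2=I_3=\big[\tfrac12,1\big],\qquad
\nu=\begin{cases}\frac{d+1}4&\text{if }\ka=\frac12,\\[2pt] \frac d2&\text{otherwise.}\end{cases}
\]
Our two main theorems cover complementary ranges of $\ka$.

\begin{thm}[Stability and time decay]\label{T1}
Let $\al>0$ and $\ka\in I_d$. There are $\eps_0,C>0$, depending only on $d,s,\al,\ka$, such that for every admissible $\bom_0$ with $\|\bom_0\|_{H^s}\le\eps_0$ the solution is global and has the following properties.

\textup{(i)} For all $t\ge0$,
\[
\|\bom(t)\|_{H^s}+(1+t)^{\frac\nu2}\|\bom(t)\|_{W^{k,\infty}}\le C\|\bom_0\|_{H^s},
\]
and the left side tends to $0$ as $t\to\infty$.

\textup{(ii)} If also $\bom_0\in L^p$ with $1\le p\le2$, and $\mathsf M=\|\bom_0\|_{L^p\cap H^s}$ (which need not be small), then
\begin{equation}\label{decay}
(1+t)^{\nu(\frac1p-\frac12)}\|\bom(t)\|_{H^s}+(1+t)^{\frac\nu p}\|\bom(t)\|_{W^{k,\infty}}\le C(\mathsf M+\mathsf M^2).
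\end{equation}

\textup{(iii)} There are admissible $\bom_0\in C_c^\infty$, arbitrarily small in $L^1\cap H^s$, for which
\[
\inf_{t\ge0}\,(1+t)^{\frac\nu2}\|\bom(t)\|_{L^2}>0,\qquad\inf_{t\ge0}\,(1+t)^{\nu}\|\bom(t)\|_{L^\infty}>0 .
\]
\end{thm}

\begin{thm}[Instability]\label{T2}
Let $\al>0$ and $\ka\in(0,\infty)\setminus I_d$. There is $\delta_0>0$ with the following property. For every $\eps>0$ there are an admissible $\bom_0$ with $\|\bom_0\|_{L^1\cap H^s}<\eps$ and a time $T>0$ such that the solution exists on $[0,T]$ and $\|\bom(T)\|_{L^\infty}\ge\delta_0$.
\end{thm}

Thus $\bh^\ka$ is stable, in $H^s$ or with respect to data small in $L^1\cap H^s$, exactly when $\ka\in I_d$. For integrable perturbations of the ground state, the pointwise rate is $t^{-3/4}$ if $d=2$ and $t^{-1}$ if $d=3$. The exponents in \eqref{decay} are optimal for every $p$; see Remark \ref{Ropt}.

\begin{remark}
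Theorem 1 of \cite{Sh} is stated for $d=1,2,3$. Theorem \ref{T2} shows that it is false for $d=1$, for every $\al>0$. The proof in \cite[Section 5.1]{Sh} bounds $\int_0^{t/2}(1+\al\tau)^{-(d+1)/2}d\tau$ uniformly in $t$, which requires $d\ge2$. Section \ref{S7} shows that the logarithm lost for $d=1$ reflects a real growth.
\end{remark}

\begin{remark}
For $d=2,3$, the case $\ka=p=1$ of \eqref{decay} gives the rates of \cite{Sh}, now without smallness in $L^1$. The constant in \cite{Sh} is independent of $\al$ when time is measured by $\al t$; we do not track the dependence on $\al$. We also do not treat perturbations outside $L^2$, nor the behavior of the unstable solutions after time $T$.
\end{remark}

\subsection{Outline and the idea of the proof}
In Section \ref{S2} we use Mercator coordinates on the sphere. They turn \eqref{LLG} into a semilinear equation
\[
\rd_tu=-\zeta Au+\zeta N(u),\qquad\zeta=\al-i,
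\]
where $A$ is self-adjoint but only real linear. In Section \ref{S3} we write $\langle Au,u\rangle$ as a combination of squares whose coefficients are nonnegative exactly for $\frac12\le\ka\le1$. This gives coercivity estimates, which are anisotropic when $\ka=\frac12$.

The operator $A$ does not commute with $\zeta$ unless $\ka=1$. Nevertheless, $-\zeta A$ generates a bounded analytic semigroup whenever $A\ge0$. In Section \ref{S4} we derive all linear decay estimates from this fact and the coercivity, with no expansion of Bloch eigenvalues. Section \ref{S5} proves Theorem \ref{T1}. For the ground state the quadratic term decays too slowly to be estimated by its size, and we use an exact cancellation of its low-frequency part.

Section \ref{S6} proves Theorem \ref{T2} when $A$ has negative spectrum. The remaining case $d=\ka=1$, where $A=-\rd_1^2$, occupies Section \ref{S7}. There the quadratic term is critical in $L^1$. The mass $a$ of a small bump obeys $da/d(\log t)\approx ba^3$, and an explicit computation gives $b>0$. We let many such bumps grow and merge into a state of negative energy, and we show that such a state cannot stay close to the helix.

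\subsection{Related works}
The closest work is \cite{Sh}, where the linearized operator for general $\ka$ is already written down. For $\ka=\frac12$ our sum of squares is the linearization of Frank's formula, used for chiral magnets in \cite{LM}. It is well known in physics that the helical ground state has the soft dispersion $\xi_1^2+c|\xi'|^4$ of a smectic \cite{BKR,RL}; the instability for $\ka<\frac12$ is the counterpart of the undulation instability of dilated layers. In one dimension the DMI can be traded for an anisotropy, and the spectral stability of wave trains in such models is studied in \cite{MR}. For domain walls with DMI, see \cite{CI,IMS}.

Diffusive stability of periodic patterns goes back to work such as \cite{Sc}. Stability at the boundary of the stable band is proved in \cite{GSWZ,Bu} for the Eckhaus boundary and in \cite{HCW} for the zigzag boundary of the planar Swift--Hohenberg equation. The last paper obtains the rate $t^{-3/4}$ that appears here for $d=2$.

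We borrow several standard ideas. Conformal coordinates make LLG semilinear \cite{LN}. The numerical range argument of Section \ref{S4} is familiar from \cite{AKM}, and Section \ref{S6} follows the usual passage from linear to nonlinear instability \cite[Section 5.1]{He}. Section \ref{S7} uses similarity variables as in \cite{BKL,GW} and a negative-energy argument in the spirit of \cite{Le}. The slow growth found there resembles the critical case of Fujita's problem \cite{Ha}.

\subsection{Notations}
We identify $\C$ with $\R^2$ and use the real inner product $\langle f,g\rangle=\Re\int f\bar g\,dx$. We write $\|\cdot\|_q$ for the $L^q$ norm and $\|\cdot\|=\|\cdot\|_2$. The norm of an intersection is the sum of the norms. We set $x=(x_1,x')$, $\xi=(\xi_1,\xi')$, $\nabla'=(\rd_2,\rd_3)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\hat f$ is the Fourier transform. Dot products of complex vectors are bilinear. Unless stated otherwise, $C$ and the constants in $\lesssim$ and $\sim$ depend only on $d,s,\al,\ka$.

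\section{Reduction via Mercator coordinates}\label{S2}
Write
\begin{equation}\label{merc}
\bn=(\tanh\rho,\ \sech\rho\cos\psi,\ \sech\rho\sin\psi),\qquad\psi=\ka x_1+\phi,\qquad u=\phi+i\rho .
\end{equation}
The map $u\mapsto\bom$ is real analytic, periodic in $x_1$, and vanishes at $u=0$. It embeds the disc $|u|\le1$, and the image contains all admissible values with $|\bom|\le\frac12$. Hence
\begin{equation}\label{equiv}
|u|\lesssim|\bom|\le|u|\quad\text{for }|u|\le1,\qquad\|\bom\|_{H^s}\sim\|u\|_{H^s}\quad\text{for small }u .
\end{equation}

Put $w=\psi+i\rho$, $\bJ_1=(0,-\sin\psi,\cos\psi)$ and $\bJ=\bJ_1+i\,\bn\times\bJ_1$. For any derivative $\rd$ and any vector $\mathbf v$,
\[
\rd\bn\cdot\bJ=\sech\rho\,\rd w,\qquad(\bn\times\mathbf v)\cdot\bJ=i\,\mathbf v\cdot\bJ,
\]
and the tangential part of $\rd\bJ$ is $-i\tanh\rho\,(\rd\psi)\bJ$. Using also $\bn\times(\nabla\times\bn)=-(\bn\cdot\nabla)\bn$, we find
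\[
\Delta\bn\cdot\bJ=\sech\rho\,(\Delta w+i\tanh\rho\,\nabla w\cdot\nabla w),\qquad(\nabla\times\bn)\cdot\bJ=i\sech\rho\ \bn\cdot\nabla w .
\]
Thus \eqref{LLG} is equivalent to $\rd_tw=\zeta(\Delta w+i\tanh\rho\,\nabla w\cdot\nabla w-i\,\bn\cdot\nabla w)$ with $\zeta=\al-i$. Set
\[
\mu=\ka(1-\ka),\qquad\mathbf e(\psi)=(\cos\psi,\sin\psi),\qquad D=\mathbf e(\ka x_1)\cdot\nabla',\qquad D_\perp=\mathbf e'(\ka x_1)\cdot\nabla' .
\]
Substituting $w=\ka x_1+u$ gives
\begin{equation}\label{ueq}
\rd_tu=-\zeta Au+\zeta N(u),\qquad Au=-\Delta u+iDu+i\mu\Im u,
\end{equation}
where
\begin{equation}\label{N}
\begin{aligned}
N(u)={}&i\mu(\rho-\tanh\rho)+i\tanh\rho\,\big((2\ka-1)\rd_1u+\nabla u\cdot\nabla u\big)\\
&-i\big(\sech\rho\ \mathbf e(\ka x_1+\phi)-\mathbf e(\ka x_1)\big)\cdot\nabla'u .
\end{aligned}
\end{equation}

Let $S(t)=e^{-t\zeta A}$. The generator is $\zeta\Delta$ plus a first-order operator with smooth periodic coefficients. The Gaussian kernel of $e^{t\zeta\Delta}$ and Duhamel's formula therefore give the standard bounds
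\begin{gather}
\|S(t)f\|_{H^{r'}}\le C_{r,r'}\,t^{-\frac{r'-r}2}\|f\|_{H^r}\qquad(0\le r\le r',\ 0<t\le2),\label{loc1}\\
\|e^{-\eta|x-x_0|}\nabla^jS(t)f\|_q\le Ct^{-\frac j2}e^{Ct}\|e^{-\eta|x-x_0|}f\|_q\qquad(t>0),\label{loc2}
\end{gather}
where $j,\eta\in\{0,1\}$, $q\in\{1,\infty\}$ and $x_0\in\R^d$. They hold for every $\ka>0$, and also with $\bar\zeta$ in place of $\zeta$. We shall use the following facts, proved in Appendix \ref{SA}.

\begin{lem}\label{Lloc}
For $u_0\in H^s$, \eqref{ueq} has a unique maximal solution $u\in C([0,T_{\max})\colon H^s)$, smooth for $t>0$. If $T_{\max}<\infty$, then $\|u(t)\|_{H^s}\to\infty$ as $t\to T_{\max}$. Moreover, $T_{\max}<\infty$ is impossible if $\|u\|_\infty$ is bounded and $\|\nabla u\|_\infty^4$ is integrable near $T_{\max}$.
\end{lem}

\section{Spectral analysis}\label{S3}

\subsection{A sum of squares}
The operator $A$ is self-adjoint on the real Hilbert space $L^2(\R^d\colon\C)$, with domain $H^2$ and form
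\begin{equation}\label{Q}
Q(u)=\|\nabla u\|^2+\mu\|\rho\|^2+2\int\rho\,D\phi\,dx .
\end{equation}
For real $f$ we define $\Gamma f=f-\frac i\ka Df$.

\begin{lem}\label{Lsos}
For every $\ka>0$,
\begin{gather}
Q(u)=\|\rd_1u+iD_\perp u\|^2+\|D\rho\|^2+\frac{1-\ka}\ka\|D\phi+\ka\rho\|^2+\frac{2\ka-1}\ka\|D\phi\|^2,\label{sos}\\
Q(\Gamma f)=\|\Gamma\rd_1f+\ka^{-1}D_\perp Df\|^2+\ka^{-2}\|D^2f\|^2+\frac{2\ka-1}\ka\|Df\|^2.\label{QGamma}
\end{gather}
The same identities hold on tori with period $2\pi/\ka$ in $x_1$.
\end{lem}

\begin{proof}
The operators $D$ and $D_\perp$ are antisymmetric and commute, and
\[
[\rd_1,D]=\ka D_\perp,\qquad[\rd_1,D_\perp]=-\ka D,\qquad|\nabla'u|^2=|Du|^2+|D_\perp u|^2 .
\]
Hence $\langle\rd_1u,iD_\perp u\rangle=-\int\rho\,[\rd_1,D_\perp]\phi=\ka\int\rho D\phi$, and
\[
Q(u)=\|\rd_1u+iD_\perp u\|^2+\|Du\|^2+2(1-\ka)\int\rho D\phi+\mu\|\rho\|^2 .
\]
Completing the square gives \eqref{sos}. For $u=\Gamma f$ we have $D\phi+\ka\rho=0$ and $\rd_1u+iD_\perp u=\Gamma\rd_1f+\ka^{-1}D_\perp Df$, which gives \eqref{QGamma}.
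\end{proof}

\subsection{Lower bound of the form}
From here to the end of Section \ref{S5} we assume $\ka\in I_d$, so that $A\ge0$. We call the case $d\ge2$, $\ka=\frac12$ \emph{degenerate}, and we set
\[
\big(\ell(\xi),\beta\big)=\begin{cases}\big(\xi_1^2+|\xi'|^4,\ \frac14\big)&\text{in the degenerate case},\\[2pt]\big(|\xi|^2,\ \frac12\big)&\text{otherwise.}\end{cases}
\]
The set $\{\ell\le\lambda\}$ has measure $c\lambda^\nu$. Fix an even $\chi\in C_c^\infty(\R^d\colon[0,1])$ with $\chi=1$ for $|\xi|\le\ka/4$ and $\chi=0$ for $|\xi|\ge\ka/2$. Put
\[
\phi_L=\chi(-i\nabla)\phi,\qquad u^\flat=\Gamma\phi_L,\qquad u^\sharp=u-u^\flat .
\]
The map $u\mapsto u^\flat$ commutes with $\nabla'$ and is bounded on every $L^q$.

\begin{prop}[Coercivity]\label{Pco}
In the nondegenerate case, $\|\nabla u\|^2+\mu\|\rho\|^2\lesssim Q(u)$. In the degenerate case, $\|\ell^{1/2}\hat\phi_L\|^2+\|u^\sharp\|^2\lesssim Q(u)$.
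\end{prop}

\begin{proof}
For $d=1$ this is \eqref{Q}, so let $d\ge2$. All the forms involved split orthogonally between the frequency regions $|\xi'|>2$ and $|\xi'|\le2$. In the first region $u^\flat=0$ and $2|\int\rho D\phi|\le\frac12\|\nabla'u\|^2$, so the claim follows from \eqref{Q}.

Now let $\hat u$ be supported in $|\xi'|\le2$, and put $g=\rd_1u+iD_\perp u$. Denote by a tilde the Fourier transform in $x'$. Then $|\rd_1\tilde u|\le|\tilde g|+2|\tilde u|$. On an interval $J$ of length $2\pi/\ka$, Gronwall's inequality gives
\[
|\tilde u(x_1,\xi')|^2\lesssim|\tilde u(y_1,\xi')|^2+\|\tilde g(\cdot,\xi')\|_{L^2(J)}^2\qquad(x_1,y_1\in J).
\]
The operator $D$ acts on $\tilde u$ as multiplication by $i|\xi'|\cos(\ka x_1-\omega)$, where $\omega=\omega(\xi')$. Multiply the last inequality by $|\xi'|^{2j}\cos^{2j}(\ka y_1-\omega)$ and integrate over $x_1,y_1\in J$. Summing over $J$ and integrating in $\xi'$, we obtain
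\begin{equation}\label{poinc}
\||\nabla'|^ju\|\lesssim\|D^ju\|+\|g\|,\qquad j=1,2 .
\end{equation}

If $\frac12<\ka\le1$, then \eqref{sos} controls $\|Du\|$ and $\|g\|$. By \eqref{poinc} it controls $\|\nabla'u\|$, and hence $\|\rd_1u\|$. It also controls $\mu\|\rho\|^2$, through its last two terms.

If $\ka=\frac12$, put $\varrho=\rho+2D\phi$. Then \eqref{sos} gives $\|g\|+\|D\rho\|+\|\varrho\|\lesssim Q(u)^{1/2}$. Since $2D^2\phi=D\varrho-D\rho$ and $|\xi'|\le2$, the same bound holds for $\|D^2u\|$, and hence for $\||\nabla'|^2\phi\|$ by \eqref{poinc}. It then holds for $\nabla'\rho=\nabla'\varrho-2\nabla'D\phi$ and for $\rd_1\phi=\Re g+D_\perp\rho$. Thus $\|\ell^{1/2}\hat\phi\|^2\lesssim Q(u)$. Finally, $u^\sharp=\Gamma(\phi-\phi_L)+i\varrho$, and $\ell\gtrsim1$ on the support of $1-\chi$.
\end{proof}

\subsection{Norms adapted to $A$}
For $0<\lambda\le1$, let $\Omega_\lambda=\{\ell\le\lambda\}+\ka\Z\,(1,0,\dots,0)$, and let $P_\lambda$ be the Fourier projection onto $\Omega_\lambda$. This set is symmetric and $\ka$-periodic in $\xi_1$, so $P_\lambda$ commutes with $A$ and with $S(t)$. Summing over the translates gives
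\begin{equation}\label{Omega}
\int_{\Omega_\lambda}\langle\xi\rangle^{-2}d\xi\lesssim\lambda^\nu .
\end{equation}

By elliptic regularity, $\|(1+A)^{j/2}u\|\sim\|u\|_{H^j}$ for each integer $j\ge0$. Put
\[
|u|_r=\|A^r(1+A)^{\frac s2-r}u\|\qquad(0\le r\le1).
\]
This is nonincreasing and log-convex in $r$. Moreover, $|u|_0\sim\|u\|_{H^s}$, $|u|_1\sim\|Au\|_{H^{s-2}}$ and $Q(u)^{1/2}\le|u|_{1/2}$. Set
\[
\theta=\max\{\tfrac12,\tfrac\nu2+\tfrac18\},\qquad\theta_+=\theta+\tfrac18,\qquad\|u\|_{(R)}=|u|_0+R^\theta|u|_\theta\quad(R\ge1).
\]
In all cases $\theta_+\le\min\{1,\frac\nu2+\beta\}$. Log-convexity gives $|u|_r\le R^{-r}\|u\|_{(R)}$ for $0\le r\le\theta$.

We also use the quantity and the space
\[
W(u)=\|\nabla u\|_{H^{s-1}}+\mu\|\rho\|,\qquad Z=W^{s,\infty}+H^s .
\]
Since $s>d/2$, the space $Z$ is a Banach algebra. Its elements are multipliers of $H^r$ for $0\le r\le s$, and $Z\subset W^{k,\infty}$.

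\begin{lem}\label{Lstat}
For $R\ge1$,
\begin{equation}\label{stat1}
\|u\|_Z\lesssim R^{-\frac\nu2}\|u\|_{(R)},\qquad W(u)\lesssim R^{-\beta}\|u\|_{(R)} .
\end{equation}
In the degenerate case we have in addition
\begin{equation}\label{stat2}
\|u^\sharp\|+\|\nabla'u^\flat\|_\infty\lesssim R^{-\frac12}\|u\|_{(R)} .
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi_\lambda$ be the spectral projection of $A$ onto $[0,\lambda]$. By Proposition \ref{Pco}, there is $c\in(0,1)$ such that $Q(v)\ge2c\lambda\|v\|^2$ whenever $P_\lambda v=0$. Hence $\Pi_{c\lambda}=P_\lambda\Pi_{c\lambda}$. The Cauchy--Schwarz inequality and \eqref{Omega} give
\[
\|\Pi_{c\lambda}u\|_{W^{s,\infty}}\lesssim\lambda^{\nu/2}\|\Pi_{c\lambda}u\|_{H^{s+1}}\lesssim\lambda^{\nu/2}\|u\| .
\]
Together with the Sobolev embedding, this yields $\|\Pi_\lambda u\|_{W^{s,\infty}}\lesssim\lambda^{\nu/2}\|u\|$ for all $\lambda\le1$. Split $\Pi_1u$ into $\Pi_{1/R}u$ and dyadic pieces with $R^{-1}\le\lambda\le1$. Since $\theta>\nu/2$,
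\[
\|\Pi_1u\|_{W^{s,\infty}}\lesssim R^{-\nu/2}|u|_0+\sum_\lambda\lambda^{\nu/2-\theta}|u|_\theta\lesssim R^{-\nu/2}\|u\|_{(R)} .
\]
Also $\|(1-\Pi_1)u\|_{H^s}\lesssim|u|_\theta$. This proves the bound in $Z$.

The formula for $A$ gives, for $0\le j\le s-2$,
\[
\|\nabla u\|_{H^{j+1}}\lesssim\|Au\|_{H^j}+\|\nabla u\|_{H^j}+\mu\|\rho\| .
\]
Hence $W(u)\lesssim|u|_{1/2}+\|\nabla u\|+\mu\|\rho\|$. In the nondegenerate case Proposition \ref{Pco} now gives the bound for $W$. In the degenerate case $|\xi|^2\lesssim\ell^{1/2}$ on the support of $\chi$, so $\|\nabla\phi_L\|^2\lesssim\|u\|\,Q(u)^{1/2}$. We conclude using $\|\rho\|\le\|u^\sharp\|+2\|\nabla\phi_L\|$ and $\|\nabla u\|\lesssim Q(u)^{1/2}+\|\rho\|$; the latter follows from \eqref{Q}.

Finally, $\int_\R|\xi'|^2\ell^{-1}d\xi_1=\pi$ in the degenerate case. Therefore
\[
\|\nabla'u^\flat\|_\infty\lesssim\||\xi'|\hat\phi_L\|_1\lesssim\|\ell^{1/2}\hat\phi_L\|,
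\]
and \eqref{stat2} follows from Proposition \ref{Pco}.
\end{proof}

\section{Linear estimates}\label{S4}

\subsection{Upper bounds}
Put $\gamma_p=\nu(\frac1p-\frac12)$.

\begin{prop}[Linear decay]\label{Plin}
For $1\le p\le2$,
\begin{align}
\|S(t)f\|+t\|AS(t)f\|&\lesssim\|f\|&&(t>0),\label{lin1}\\
\|S(t)f\|_{(t)}+\|(S(t)\zeta)^*f\|_{(t)}&\lesssim\|f\|&&(t\ge1),\label{lin2}\\
\|S(t)f\|_{(1+t)}&\lesssim(1+t)^{-\gamma_p}\|f\|_{L^p\cap H^s}&&(t\ge0).\label{lin3}
\end{align}
\end{prop}

\begin{proof}
Complexify $L^2(\R^d\colon\R^2)$, and write $(\cdot,\cdot)$ for the Hermitian product. Multiplication by $\zeta^{-1}$ becomes a normal matrix $\mathsf B$ with eigenvalues $\zeta^{-1}$ and $\bar\zeta^{-1}$. Thus $|(\mathsf Bv,v)|\gtrsim\|v\|^2$ and $|\arg(\mathsf Bv,v)|\le\omega_0:=\arctan(1/\al)<\frac\pi2$.

Fix $\omega_1\in(\frac\pi2,\pi-\omega_0)$. For $|\arg z|\le\omega_1$, the argument of $z(\mathsf Bv,v)$ stays away from $\pm\pi$. Since $A\ge0$,
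\[
|((z\mathsf B+A)v,v)|\gtrsim|z|\,\|v\|^2 .
\]
The adjoint satisfies the same bound, so $z\mathsf B+A$ is invertible. Hence $(z+\mathsf B^{-1}A)^{-1}=(z\mathsf B+A)^{-1}\mathsf B$ has norm $\lesssim|z|^{-1}$ in this sector. Therefore $S(t)$ is a bounded analytic semigroup, which is \eqref{lin1}.

For $t\ge1$, combine \eqref{lin1} at time $t-\frac12$ with \eqref{loc1}. Since $\zeta A$ commutes with $S(t)$, this gives $|S(t)f|_0+t|S(t)f|_1\lesssim\|f\|$, and hence $\|S(t)f\|_{(t)}\lesssim\|f\|$. The same argument applies to $(S(t)\zeta)^*=e^{-t\bar\zeta A}\bar\zeta$. This proves \eqref{lin2}.

By \eqref{lin2} and \eqref{stat1}, $(S(t)\zeta)^*$ maps $L^2$ to $L^\infty$ with norm $\lesssim t^{-\nu/2}$ for $t\ge1$. Duality and interpolation give $\|S(t)f\|\lesssim t^{-\gamma_p}\|f\|_p$. Now \eqref{lin3} follows from $S(t)=S(t/2)S(t/2)$ and \eqref{lin2} when $t\ge2$, and from \eqref{loc1} when $t\le2$.
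\end{proof}

\subsection{Lower bounds}
\begin{prop}\label{Plow}
Let $g\in C_c^\infty$ be real with $\int g=1$, and let $v=\zeta g$. There is $c>0$ such that, for all $t\ge0$,
\[
\|S(t)v\|\ge c(1+t)^{-\nu/2},\qquad\|S(t)v\|_\infty\ge c(1+t)^{-\nu}.
\]
\end{prop}

\begin{proof}
Constants here may depend on $g$. Take a real Schwartz function $f$ with $f(0)=1$ and $\hat f$ supported in $\{\ell\le1\}$. For $R\ge1$ put
\[
f_R(x)=f(R^{-1/2}x_1,R^{-\beta}x'),\qquad\Psi_R=\Gamma f_R .
\]
Then $P_{1/R}\Psi_R=\Psi_R$ and $\|\Psi_R\|_q\lesssim R^{\nu/q}$. By \eqref{QGamma}, $Q(\Psi_R)\lesssim R^{\nu-1}$. By \eqref{lin1}, $Q(S(t)h)\lesssim t^{-1}\|h\|^2$ for every $h\in L^2$. The Cauchy--Schwarz inequality for $Q$ gives
\begin{equation}\label{test}
\Big|\frac d{dt}\langle\zeta^{-1}S(t)v,\Psi_R\rangle\Big|=|\langle AS(t)P_{1/R}v,\Psi_R\rangle|\lesssim t^{-\frac12}R^{\frac{\nu-1}2}\|P_{1/R}v\| .
\end{equation}
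By \eqref{Omega}, $\|P_{1/R}v\|\lesssim R^{-\nu/2}$. Therefore
\[
\langle\zeta^{-1}S(t)v,\Psi_R\rangle\ge\int gf_R\,dx-C(t/R)^{1/2}.
\]
The integral tends to $1$ as $R\to\infty$. So the right side is at least $\frac12$ when $R=R_0(1+t)$ and $R_0$ is large. H\"older's inequality finishes the proof.
\end{proof}

\begin{remark}\label{Ropt}
Apply \eqref{test} to $v=\zeta\Psi_R$ instead, and integrate up to $t=R/R_0$ with $R_0$ large. This gives $\|S(t)v\|_q\gtrsim R^{\nu/q}$ for $q=2,\infty$, whereas $\|v\|_{L^p\cap H^s}\lesssim R^{\nu/p}$. An estimate of the form \eqref{decay} implies the same estimate for $S(t)$, by taking $u_0=\eps v$ and letting $\eps\to0$. Hence neither exponent in \eqref{decay} can be increased, for any $p\in[1,2]$.
\end{remark}

\section{Nonlinear estimate}\label{S5}
For a solution $u$ of \eqref{ueq}, put $X(t)=\|u(t)\|_{(1+t)}$. For $0\le\tau<t$ define
\[
\cK(t,\tau)=\begin{cases}(1+t)^{-\frac\nu2}(1+\tau)^{\frac\nu2-1}&\text{if }\tau\le\frac t2-1,\\[2pt](1+t)^{-\frac18}(t-\tau)^{-\frac78}&\text{if }\tau>\frac t2-1.\end{cases}
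\]

\begin{prop}[Nonlinear estimate]\label{Pnl}
There is $\eps_1>0$ such that if $X\le\eps_1$ on $[0,t]$, then
\begin{equation}\label{key}
\|u(t)-S(t)u_0\|_{(1+t)}\lesssim\int_0^t\cK(t,\tau)X(\tau)^2\,d\tau .
\end{equation}
\end{prop}

We deduce the stability theorem before proving this proposition.

\begin{proof}[Proof of Theorem \ref{T1}]
Direct integration gives
\begin{align}
\int_0^t\cK(t,\tau)(1+\tau)^{-\gamma}d\tau&\lesssim(1+t)^{-\gamma}\qquad(0\le\gamma\le\tfrac\nu3),\label{K1}\\
\int_0^t\cK(t,\tau)(1+\tau)^{-\frac{2\nu}3}d\tau&\lesssim(1+t)^{-\frac\nu2}.\label{K2}
\end{align}
Let $M_\gamma(T)=\sup_{t\le T}(1+t)^\gamma X(t)$. By \eqref{lin3}, \eqref{key} and \eqref{K1}, we have $M_0\lesssim\|u_0\|_{H^s}+M_0^2$ as long as $M_0\le\eps_1$. If $\eps_0$ is small, continuity and Lemma \ref{Lloc} show that $u$ is global and $M_0\lesssim\|u_0\|_{H^s}$.

By \eqref{lin3} and density, $\|S(t)u_0\|_{(1+t)}\to0$. Also $\int_0^{\tau_0}\cK(t,\tau)d\tau\to0$ for each fixed $\tau_0$. Hence $X_\infty=\limsup_{t\to\infty}X(t)$ satisfies $X_\infty\lesssim X_\infty^2$. Since $X_\infty$ is small, it is zero. Expanding \eqref{merc} in a power series in the algebra $Z$ gives $\|\bom\|_Z\lesssim\|u\|_Z$. By \eqref{equiv} and \eqref{stat1},
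\begin{equation}\label{back}
\|\bom(t)\|_{H^s}+(1+t)^{\nu/2}\|\bom(t)\|_{W^{k,\infty}}\lesssim X(t).
\end{equation}
This proves (i).

If $\frac65\le p\le2$, then $\gamma_p\le\nu/3$, and \eqref{K1} gives $M_{\gamma_p}\lesssim\mathsf M+M_0M_{\gamma_p}$. Hence $M_{\gamma_p}\lesssim\mathsf M$, if $\eps_0$ is small. If $1\le p<\frac65$, then $u_0\in L^{6/5}$, so $M_{\nu/3}\lesssim\mathsf M$. Now \eqref{key} and \eqref{K2} give
\begin{equation}\label{rem}
\|u(t)-S(t)u_0\|_{(1+t)}\lesssim\mathsf M^2(1+t)^{-\nu/2}.
\end{equation}
Since $\gamma_p\le\nu/2$, part (ii) follows from \eqref{lin3} and \eqref{back}.

For (iii), take $u_0=\eps v$ with $v$ from Proposition \ref{Plow}. By \eqref{rem} and \eqref{stat1}, the difference $u(t)-\eps S(t)v$ is $O(\eps^2(1+t)^{-\nu/2})$ in $L^2$ and $O(\eps^2(1+t)^{-\nu})$ in $L^\infty$. For small $\eps$ the linear lower bounds therefore persist.
\end{proof}

\subsection{Bounds for the nonlinearity}
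\begin{lem}\label{LN}
There is $\eps_1>0$ such that if $R,\sigma\ge1$ and $X=\|u\|_{(R)}\le\eps_1$, then
\begin{gather}
\|N(u)\|_{H^{s-7/4}}\lesssim X^2R^{-\frac\nu2-\beta},\label{N1}\\
\|S(\sigma)\zeta N(u)\|\lesssim X^2\begin{cases}\sigma^{-\frac\nu2}R^{\frac\nu2-1}&\text{if }R\le\sigma,\\\sigma^{\theta_+-1}R^{-\theta_+}&\text{if }\sigma\le R.\end{cases}\label{N2}
\end{gather}
\end{lem}

\begin{proof}
Each term of \eqref{N} is a product of two factors. The first is an analytic function of $(\phi,\rho)$ that vanishes at the origin, and so has $Z$ norm $\lesssim\|u\|_Z$. The second is $\mu\rho$, a component of $\nabla u$, or $\nabla u\cdot\nabla u$. Since $s\ge2$ and $d\le3$, the Sobolev product rule gives
\begin{equation}\label{prod}
\|fg\|_{H^{s-7/4}}\lesssim\|f\|_{H^{s-1}}\|g\|_{H^{s-1}} .
\end{equation}
Thus $\|N(u)\|_{H^{s-7/4}}\lesssim\|u\|_ZW(u)$, and \eqref{N1} follows from \eqref{stat1}.

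By duality and \eqref{lin2}, to prove \eqref{N2} it suffices to bound $\langle N(u),v\rangle$ for $\|v\|_{(\sigma)}\le1$. Lemma \ref{Lstat} applies to $u$ with parameter $R$ and to $v$ with parameter $\sigma$. Say that a term has \emph{type} $(r_1,r_2)$ if it is $\lesssim X^2\sigma^{-r_1}R^{-r_2}$. Suppose that $r_1+r_2\ge1$. Then such a term is bounded by the right side of \eqref{N2}
\begin{equation}\label{rule}
\text{for }R\le\sigma\text{ if }r_1\ge\tfrac\nu2,\qquad\text{and for }\sigma\le R\text{ if }r_2\ge\theta_+ .
\end{equation}

\emph{Case I: $d=1$.} Here $\mu>0$ and $|N(u)|\lesssim|\rho|(|\rho|+|\rd_1u|)$. So $\|N(u)\|_1\|v\|_\infty\lesssim W(u)^2\|v\|_\infty$ has type $(\frac\nu2,1)$, which covers both ranges.

\emph{Case II: $d\ge2$ and $\ka>\frac12$.} Here $\nu\ge1$ and $\|N(u)\|_1\lesssim XW(u)$. So $\|N(u)\|_1\|v\|_\infty$ has type $(\frac\nu2,\frac12)$, which covers $R\le\sigma$. By \eqref{N1}, $\|N(u)\|\|v\|$ has type $(0,1)$, which covers $\sigma\le R$.

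\emph{Case III: the degenerate case.} Here $\frac34\le\nu\le1$ and $\theta_+=\frac\nu2+\frac14\le\frac34$. Since $2\ka-1=0$,
\[
N(u)=-i\phi D_\perp u+N_3,\qquad|N_3|\lesssim|u|^2(|\rho|+|\nabla u|)+|u||\nabla u|^2 .
\]
Thus $\|N_3\|_1\|v\|_\infty\lesssim X\|u\|_\infty W(u)\|v\|_\infty$ has type $(\frac\nu2,\frac\nu2+\frac14)$, which covers both ranges.

For the quadratic term put $\cT(u_1,u_2,v)=\langle-i(\Re u_1)D_\perp u_2,v\rangle$ and decompose
\[
\cT(u,u,v)=\cT(u,u,v^\sharp)+\cT(u^\sharp,u,v^\flat)+\cT(u^\flat,u^\sharp,v^\flat)+\cT(u^\flat,u^\flat,v^\flat).
\]
The last term vanishes. Indeed, write $u^\flat=\Gamma f$ and $v^\flat=\Gamma g$. An integration by parts gives
\[
\cT(u^\flat,u^\flat,v^\flat)=-\int\big(2fg\,D_\perp Df+f^2D_\perp Dg\big)\,dx,
\]
where
\[
D_\perp D=\tfrac12\sin(2\ka x_1)(\rd_3^2-\rd_2^2)+\cos(2\ka x_1)\rd_2\rd_3 .
\]
These coefficients have frequencies $\pm2\ka$. A product of three factors from $f$, $g$ and their derivatives has frequencies $|\xi_1|\le3\ka/2$. So the integral is zero.

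In the third term we move $D_\perp$ off $u^\sharp$ by parts. Altogether,
\[
|\cT(u,u,v)|\lesssim\|u\|_\infty W(u)\|v^\sharp\|+\|u^\sharp\|W(u)\|v\|_\infty+\|u^\sharp\|\,\big\||u^\flat||\nabla'v^\flat|\big\| .
\]
The first two terms have types $(\frac12,\frac\nu2+\frac14)$ and $(\frac\nu2,\frac34)$, and each of these covers both ranges. For $R\le\sigma$ we bound the last term by $\|u^\sharp\|\|u\|\|\nabla'v^\flat\|_\infty$, of type $(\frac12,\frac12)$. For $\sigma\le R$ we bound it by $\|u^\sharp\|\|u\|_\infty W(v)$, of type $(\frac14,\frac\nu2+\frac12)$. In each case \eqref{rule} applies.
\end{proof}

\subsection{The Duhamel term}
\begin{proof}[Proof of Proposition \ref{Pnl}]
Put $\sigma=t-\tau$ and $R=1+\tau$. By Duhamel's formula it suffices to show that
\[
\|S(\sigma)\zeta N(u(\tau))\|_{(1+t)}\lesssim\cK(t,\tau)X(\tau)^2 .
\]
If $\sigma<2$, then $\tau>\frac t2-1$ and $R\sim1+t$. By \eqref{loc1} and \eqref{N1}, the left side is $\lesssim(1+t)^{\theta-\theta_+}\sigma^{-7/8}X(\tau)^2$, as required.

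If $\sigma\ge2$, then by \eqref{lin2} the left side is
\[
\lesssim\Big(\frac{1+t}\sigma\Big)^\theta\|S(\sigma/2)\zeta N(u(\tau))\| .
\]
The two expressions in \eqref{N2} are comparable when $\sigma\sim R$. For $\tau\le\frac t2-1$ we have $R\lesssim\sigma\sim1+t$, and the first expression gives the claim. For $\tau>\frac t2-1$ we have $\sigma\lesssim R\sim1+t$, and the second gives it.
\end{proof}

\section{Exponential instability}\label{S6}
We prove Theorem \ref{T2} when $\ka>1$, or when $d\ge2$ and $\ka<\frac12$. Let $\Lambda(t)$ be the operator norm of $S(t)$ on $L^\infty$. By \eqref{loc2} and submultiplicativity, $\omega=\lim_{t\to\infty}t^{-1}\log\Lambda(t)$ exists and $\omega<\infty$.

\begin{lem}
We have $\omega>0$.
\end{lem}

\begin{proof}
Consider $A$ on the torus with period $2\pi/\ka$ in $x_1$ and $2\pi/r$ in the other variables. If $\ka>1$, put $\Phi_0=i$; then $Q(\Phi_0)<0$ because $\mu<0$. If $\ka<\frac12$, put $\Phi_0=\Gamma\cos(rx_2)$. By \eqref{QGamma}, $Q(\Phi_0)$ equals the volume times $\frac{2\ka-1}{4\ka}r^2+O(r^4)$, which is negative for small $r$.

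On the torus $A$ has finitely many negative eigenvalues. Hence $-Q(v)\le C\|Av\|^2$ and $-Q(v)\le C\|v\|^2$. The periodic solution $\Phi=S(t)\Phi_0$ satisfies $\frac d{dt}Q(\Phi)=-2\al\|A\Phi\|^2$. So $-Q(\Phi)$ grows exponentially, and so does $\|\Phi\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for $(d,\ka)\ne(1,1)$]
The function $\Lambda(t)e^{-3\omega t/4}$ is locally bounded and tends to infinity. We can therefore choose $t_n\to\infty$ with
\[
\Lambda(t)\le2e^{-\frac34\omega(t_n-t)}\Lambda(t_n)\qquad(0\le t\le t_n).
\]
Take $f_n$ with $\|f_n\|_\infty\le1$ and a point at which $|S(t_n)f_n|\ge\frac34\Lambda(t_n)$. By \eqref{loc2}, restricting $f_n$ to a ball of radius $Ct_n$ around this point changes that value by $O(1)$. So we may assume that $f_n$ is supported in such a ball and that $\|S(t_n)f_n\|_\infty\ge\frac12\Lambda(t_n)$.

For a small $\delta>0$, independent of $n$, put $u_0=\delta\Lambda(t_n)^{-1}S(1)f_n$. By \eqref{loc1} and \eqref{loc2}, $u_0$ lies in every $H^r$, and
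\[
\|u_0\|_{L^1\cap H^s}\lesssim\frac{t_n^d}{\Lambda(t_n)}\to0,\qquad\|S(t)u_0\|_{W^{1,\infty}}\le C_1\delta e^{-\frac34\omega(t_n-t)}\quad(t\le t_n).
\]
We also have $\|S(\sigma)\|_{L^\infty\to W^{1,\infty}}\lesssim(1+\sigma^{-1/2})e^{5\omega\sigma/4}$, and $\|N(u)\|_\infty\lesssim\|u\|_{W^{1,\infty}}^2$ for small $u$. As long as $\|u(t)\|_{W^{1,\infty}}\le2C_1\delta e^{-3\omega(t_n-t)/4}$, Duhamel's formula gives
\[
\|u(t)-S(t)u_0\|_{W^{1,\infty}}\le C\delta^2e^{-\frac32\omega(t_n-t)} .
\]
If $\delta$ is small, continuity and Lemma \ref{Lloc} show that this holds up to $T=t_n-1$. Then $\|u(T)\|_\infty\ge\frac\delta2-C\delta^2\ge\frac\delta4$, and \eqref{equiv} completes the proof.
\end{proof}

\section{Instability at the endpoint $d=\ka=1$}\label{S7}
Write $x=x_1$. Equation \eqref{ueq} now reads
\begin{equation}\label{1d}
\rd_tu=\zeta\cG(u),\qquad\cG(u)=u_{xx}+i\tanh\rho\,(u_x+u_x^2).
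\end{equation}
The energy relative to the helix is
\[
\cE(u)=\frac12\int\big(\sech^2\!\rho\,|u_x|^2-\tanh^2\!\rho\ \phi_x\big)\,dx .
\]
Its differential is $\cE'(u)[v]=-\int\sech^2\!\rho\,\Re(\cG(u)\bar v)\,dx$. On large scales, \eqref{1d} and $\cE$ reduce to
\begin{gather}
\rd_tU=\zeta U_{xx}+B(U,U),\qquad B(f,g)=i\zeta(\Im f)\,g_x,\label{model}\\
\cE_0(U)=\frac12\int\big(|U_x|^2-(\Im U)^2\Re U_x\big)\,dx .\notag
\end{gather}
The scaling $U\mapsto\lambda U(\lambda^2t,\lambda x)$ preserves both \eqref{model} and the $L^1$ norm. Equation \eqref{model} is locally well-posed in $L^2$, with a life span bounded below in terms of the $L^2$ norm. At positive times the solution map is continuous from $L^2$ to $H^1$, and Sobolev regularity of the data persists; see Appendix \ref{SA}.

\begin{prop}\label{Pneg}
There is $\delta_1\in(0,\frac14]$ with the following property. If $u$ solves \eqref{1d} with $u_0\in C_c^\infty$, and $\cE(u(t_*))<0$ for some $t_*$, then $\|u(t)\|_\infty>\delta_1$ for some $t<T_{\max}$.
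\end{prop}

\begin{prop}\label{Pmodel}
For every $\eps>0$ there is $F\in C_c^\infty$ with $\|F\|_1<\eps$ such that the solution of \eqref{model} with data $F$ has $\cE_0(U(T))<0$ at some time $T$ in its life span.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2} for $d=\ka=1$]
Take $F$, $U$ and $T$ from Proposition \ref{Pmodel}, and solve \eqref{1d} with $u_0=\lambda^{-1}F(x/\lambda)$. Then $\|u_0\|_1<\eps$, and $\|u_0\|_{H^s}\to0$ as $\lambda\to\infty$. The function $U^\lambda=\lambda u(\lambda^2t,\lambda x)$ has data $F$ and solves
\[
\rd_tU^\lambda=\zeta U^\lambda_{xx}+i\zeta\lambda\tanh(\lambda^{-1}\Im U^\lambda)\big(U^\lambda_x+\lambda^{-2}(U^\lambda_x)^2\big).
\]
As a map from $H^s$ to $H^{s-1}$, this nonlinearity differs from that of \eqref{model} by $O(\lambda^{-2})$ on bounded sets. By Duhamel's formula and Gronwall's inequality, $U^\lambda$ exists on $[0,T]$ for large $\lambda$ and converges to $U$ in $C([0,T]\colon H^s)$. Therefore
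\[
\lambda^3\cE(u(\lambda^2T))\to\cE_0(U(T))<0 .
\]
By Proposition \ref{Pneg}, for large $\lambda$ there is a first time at which $\|u\|_\infty=\delta_1$. The theorem follows from \eqref{equiv}.
\end{proof}

\subsection{States of negative energy}
\begin{proof}[Proof of Proposition \ref{Pneg}]
Suppose that $\|u(t)\|_\infty\le\delta_1$ for all $t<T_{\max}$, with $\delta_1$ small in terms of $\al$. Test \eqref{1d} with $-u_{xx}$ and use $\|u_x\|_4^2\le3\|u\|_\infty\|u_{xx}\|$. This gives
\[
\frac d{dt}\|u_x\|^2+\frac\al2\|u_{xx}\|^2\lesssim\|u_x\|^2 .
\]
Hence $\|u_x\|_\infty^4\lesssim\|u_x\|^2\|u_{xx}\|^2$ is integrable on bounded time intervals. By Lemma \ref{Lloc}, $T_{\max}=\infty$.

Next test \eqref{1d} with $e^{2\langle x\rangle}u$, using bounded truncations of the weight. The term containing $u_x^2$ is absorbed by the dissipation, and we obtain $\int e^{2\langle x\rangle}|u|^2dx\le C_0e^{Ct}$, where $C_0$ depends on $u_0$. Use this for $|x|\ge Ct$, and use $|u|\le\delta_1$ for $|x|\le Ct$. We get
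\begin{equation}\label{spread}
\|u(t)\|^2\le C_0'(1+t).
\end{equation}

With $v=\phi+i\sinh\rho\cosh\rho$, differentiating $\cE$ directly gives
\[
3\cE(u)-\cE'(u)[v]=\frac12\int\big((1+\tanh^2\!\rho)\phi_x^2+(1-3\tanh^2\!\rho)\rho_x^2\big)\,dx\ge0 .
\]
So $Y(t)=-\cE(u(t))$ satisfies $Y\le C\|\cG(u)\|\|u\|$. Also $Y'=\al\int\sech^2\!\rho\,|\cG(u)|^2dx$. For $t\ge t_*$ we thus have $Y>0$ and, by \eqref{spread}, $Y'\ge cY^2/(1+t)$ for some $c>0$. Integrating gives
\[
\frac1{Y(t_*)}\ge c\log\frac{1+t}{1+t_*}\qquad\text{for all }t\ge t_*,
\]
which is impossible.
\end{proof}

\subsection{Growth of a single bump}
For $\Re z>0$ and $t>0$, let
\[
G_z(x)=(4\pi z)^{-1/2}e^{-x^2/4z},\qquad\mathsf p_t(x)=\frac{\sqrt t}{t+x^2}.
\]

\begin{lem}\label{Lbump}
There are $\delta_*,C>0$ such that the following holds for $0<a_0<\delta\le\delta_*$. There exist $t_0\in(0,1)$, a solution $V$ of \eqref{model} on $[t_0,1]$, and a real function $a$ with $a(t_0)=a_0$ and $a(1)=\delta$, such that $0\le ta'(t)\le Ca(t)^3$ and
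\begin{equation}\label{bump}
\big|\rd_x^j\big(V(t)-i\zeta a(t)G_{\zeta t}\big)\big|\le Ca(t)^2\,t^{-j/2}\,\mathsf p_t,\qquad j=0,1.
\end{equation}
In particular, $t_0\to0$ as $a_0\to0$ with $\delta$ fixed.
\end{lem}

\begin{proof}
\emph{Step 1: similarity variables.} Put $V=t^{-1/2}v(\tau,y)$ with $\tau=\log t$ and $y=x/\sqrt t$. Then
\[
\rd_\tau v=\cL v+B(v,v),\qquad\cL v=\zeta v_{yy}+\tfrac12(yv)_y .
\]
Let $Y_j=\{f:\langle y\rangle^2f\in H^j\}$. The map $B\colon Y_2\times Y_2\to Y_1$ is bounded. We have
\[
\widehat{e^{\tau\cL}f}(\xi)=e^{-\zeta(1-e^{-\tau})\xi^2}\hat f(e^{-\tau/2}\xi).
\]
Differentiating twice in $\xi$ shows that $e^{\tau\cL}\colon Y_1\to Y_2$ has norm $\lesssim\tau^{-1/2}$ for $\tau\le1$. So the equation is locally solvable in $Y_2$. If $\hat f(0)=0$, then $|\hat f(\xi)|\le|\xi|\|\hat f'\|_\infty$, and the same formula gives
\begin{equation}\label{gap}
\|e^{\tau\cL}f\|_{Y_2}\lesssim(1+\tau^{-1/2})e^{-\tau/2}\|f\|_{Y_1}\qquad\text{if }\textstyle\int f=0 .
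\end{equation}

Note that $\int B(v,v)\,dy=i\zeta P(v)$, where $P(v)=\int\Im v\,\Re v_y\,dy$ is real. The function $v_1=i\zeta G_\zeta$ is even and satisfies $\cL v_1=0$ and $P(v_1)=0$. Define
\[
v_2=\int_0^\infty e^{\tau\cL}B(v_1,v_1)\,d\tau\in Y_2 .
\]
Then $\int v_2=0$ and $\cL v_2=-B(v_1,v_1)$. For real $a$,
\[
P(av_1+a^2v_2)=ba^3+a^4P(v_2),\qquad b=\Im\int v_2\,\overline{v_1'}\,dy .
\]

\emph{Step 2: the sign of $b$.} The substitution $\sigma=e^{-\tau}$ gives
\[
v_2=\int_0^1e^{\zeta(1-\sigma)\rd_y^2}B(i\zeta G_{\zeta\sigma},i\zeta G_{\zeta\sigma})\,d\sigma .
\]
Here
\[
B(i\zeta G_{\zeta\sigma},i\zeta G_{\zeta\sigma})=-\tfrac12\zeta^2\big(\zeta G_{\zeta\sigma}+\bar\zeta G_{\bar\zeta\sigma}\big)G'_{\zeta\sigma},\qquad e^{\zeta(1-\sigma)\rd_y^2}\,\overline{v_1'}=-i\bar\zeta\,G'_{2\al-\zeta\sigma}.
\]
Moving the heat operator onto $\overline{v_1'}$, we find
\[
b=\frac{|\zeta|^2}2\Re\int_0^1\Big(\zeta^2I(\zeta\sigma,\zeta\sigma,2\al-\zeta\sigma)+|\zeta|^2I(\bar\zeta\sigma,\zeta\sigma,2\al-\zeta\sigma)\Big)d\sigma,
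\]
where $I$ is the Gaussian integral
\[
I(z_1,z_2,z_3)=\int G_{z_1}G'_{z_2}G'_{z_3}\,dy=\frac{z_1}{8\pi(z_1z_2+z_1z_3+z_2z_3)^{3/2}} .
\]
In our two cases the sum in the denominator equals $\sigma(4\al\zeta-\zeta^2\sigma)$ and $\sigma(4\al^2-\zeta^2\sigma)$, respectively. Both have positive real part for $\zeta=\al-i\eta$, $0\le\eta\le1$. By continuation from $\eta=0$, the principal branch is the correct one.

Now use
\[
\int_0^1\sigma^{-1/2}(z-\zeta^2\sigma)^{-3/2}d\sigma=\frac2{z\sqrt{z-\zeta^2}}\qquad(z=4\al\zeta,\ 4\al^2).
\]
Put $q=4\al\zeta-\zeta^2=1+3\al^2-2i\al$, so that $4\al^2-\zeta^2=\bar q$. We obtain
\[
b=\frac{|\zeta|^2}{32\pi\al^2}\Re\Big(\frac{\al\zeta^2}{\sqrt q}+\frac{|\zeta|^2\bar\zeta}{\sqrt{\bar q}}\Big)=\frac{1+\al^2}{32\pi\al^2}\Re\frac{2\al^3-i(1+3\al^2)}{\sqrt{1+3\al^2-2i\al}} .
\]
Since $q^{-1/2}$ lies in the open first quadrant, $b>0$ for every $\al>0$.

\emph{Step 3: growth of the mass.} Solve the equation for $v$ with data $a_0v_1+a_0^2v_2$. Define $a$ by $\int v=i\zeta a$. Then $\dot a=P(v)$, where the dot denotes $d/d\tau$, so $a$ remains real. The remainder $w=v-av_1-a^2v_2$ has mean zero, vanishes initially, and solves
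\[
\rd_\tau w=\cL w+B(v,v)-a^2B(v_1,v_1)-\dot a\,(v_1+2av_2).
\]
The source term has mean zero.

Suppose that $a\le\delta_*$ and $\|w\|_{Y_2}\le a^{5/2}$ up to some time. Then $\dot a=ba^3+O(a^{7/2})$. For small $\delta_*$ this gives $\frac b2a^3\le\dot a\le2ba^3$, and the source is $O(a^3)$ in $Y_1$. Since $a$ increases, \eqref{gap} gives $\|w\|_{Y_2}\le Ca^3\le\frac12a^{5/2}$. By continuity these bounds hold until $a=\delta$, which happens in finite time. Translate $\tau$ so that this time is $0$. Then \eqref{bump} follows from the Sobolev embedding.
\end{proof}

\subsection{Superposition of bumps}
\begin{proof}[Proof of Proposition \ref{Pmodel}]
\emph{Step 1: a target of negative energy.} Fix a real nonzero $g_0\in C_c^\infty$ with $\|g_0\|_1<\eps/2$. Let $\chi_0\in C_c^\infty$ be nonnegative and equal to $1$ near $0$. For large $L$ put
\[
g=L\chi_0(x/L^2)+g_0'\ge0,\qquad f=i\zeta g+g_0 .
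\]
Since $i\zeta=1+i\al$ and $\int g^2g'=0$,
\[
2\cE_0(f)=\int\big((g'+g_0')^2+\al^2g'^2-\al^2g^2g_0'\big)\,dx=-2\al^2L\|g_0'\|^2+O(1).
\]
Fix $L$ so that $\cE_0(f)<0$. The solution of \eqref{model} with data $f$ still has negative energy at some small positive time. By continuous dependence, there is $\eta>0$ such that every solution of \eqref{model} that comes within $\eta$ of $f$ in $L^2$ has negative energy at a later time. It remains to reach this neighborhood from data that are small in $L^1$. From now on, constants may depend on $f$, but not on the parameters $K$ and $a_0$ below.

\emph{Step 2: an approximate solution.} For a large integer $K$, put $\delta=K^{-1}\int g$. Choose points $x^{(1)}<\dots<x^{(K)}$ with
\[
\int_{-\infty}^{x^{(j)}}g\,dx=(j-\tfrac12)\delta .
\]
They are separated by at least $\delta/\|g\|_\infty$. The measures with mass $\delta$ at each $x^{(j)}$ converge weakly to $g\,dx$ as $K\to\infty$.

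Take $V$ from Lemma \ref{Lbump}, with $a_0$ so small that $t_0\le1/K$ and $K\|V(t_0)\|_1<\eps/2$. This is possible because $\|V(t_0)\|_1\lesssim a_0$. Put
\[
V_j=V(t,x-x^{(j)}),\qquad U^{\rm ap}=g_0+\sum_jV_j,\qquad\Sigma=\delta\sum_j\mathsf p_t(x-x^{(j)}).
\]
Then $\|U^{\rm ap}(t_0)\|_1<\eps$. By \eqref{bump}, $|V_j|+\sqrt t\,|\rd_xV_j|\lesssim\delta\,\mathsf p_t(x-x^{(j)})$.

The function $\mathsf p_t$ decreases in $|x|$ and has integral $\pi$. So if we omit from $\Sigma$ the point nearest to $x$, the remaining sum is at most $2\pi\|g\|_\infty$. For $t\le1$ it follows that
\[
\|\Sigma\|_\infty\lesssim1+\delta t^{-1/2},\qquad\|\Sigma\|_1\lesssim1,\qquad\delta^2\sum_{j\ne l}\mathsf p_t(x-x^{(j)})\,\mathsf p_t(x-x^{(l)})\lesssim\Sigma .
\]
Since $g_0$ is real, the residual of $U^{\rm ap}$ in \eqref{model} is
\[
H=\zeta g_0''+\sum_jB(V_j,g_0)+\sum_{j\ne l}B(V_j,V_l).
\]
Thus $|H|\lesssim|g_0''|+t^{-1/2}\Sigma$. We conclude that
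\begin{equation}\label{app}
\|H\|\lesssim t^{-3/4},\qquad\|U^{\rm ap}\|_\infty^2+\|U^{\rm ap}_x\|_\infty\lesssim t^{-1/2}+\delta t^{-1}.
\end{equation}

\emph{Step 3: the error.} Let $U$ solve \eqref{model} with $U(t_0)=U^{\rm ap}(t_0)$, and put $\tilde U=U-U^{\rm ap}$. Then
\[
\rd_t\tilde U=\zeta\tilde U_{xx}+B(U^{\rm ap},\tilde U)+B(\tilde U,U^{\rm ap})+B(\tilde U,\tilde U)+H .
\]
Test this with $\tilde U$ and use $|\langle B(\tilde U,\tilde U),\tilde U\rangle|\lesssim\|\tilde U\|^{3/2}\|\tilde U_x\|^{3/2}$. By Young's inequality and \eqref{app},
\[
\frac d{dt}\|\tilde U\|\le C(t^{-1/2}+\delta t^{-1})\|\tilde U\|+C\|\tilde U\|^5+Ct^{-3/4}.
\]
For large $K$ we have $C\delta\le\frac18$. As long as $\|\tilde U\|\le1$, Gronwall's inequality gives
\begin{equation}\label{err}
\|\tilde U(t)\|\lesssim\int_{t_0}^t(t/\tau)^{1/8}\tau^{-3/4}d\tau\lesssim t^{1/4}.
\end{equation}
Hence $U$ exists and satisfies \eqref{err} on $[t_0,t_1]$, where $t_1>0$ is independent of $K$ and $a_0$.

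Fix $t\in(0,t_1]$ and let $K\to\infty$. By Lemma \ref{Lbump}, $a(t)=\delta+O(\delta^3|\log t|)$, so
\[
\|V(t)-i\zeta\delta G_{\zeta t}\|\le C_t\delta^2 .
\]
Since $K\delta^2\to0$, we obtain $U^{\rm ap}(t)\to g_0+i\zeta e^{\zeta t\rd_x^2}g$ in $L^2$. Therefore
\[
\limsup_{K\to\infty}\|U(t)-f\|\le Ct^{1/4}+|\zeta|\,\|e^{\zeta t\rd_x^2}g-g\| .
\]
Choose $t$ so that the right side is less than $\eta$, and then choose $K$ large. By Step 1, $U$ attains negative energy. Finally, take $F\in C_c^\infty$ close enough to $U(t_0)$ in $L^1\cap L^2$. Then $\|F\|_1<\eps$, and the proposition follows from continuous dependence.
\end{proof}

\appendix
\section{Local well-posedness}\label{SA}

\begin{proof}[Proof of Lemma \ref{Lloc} and Proposition \ref{P1}]
The product rule \eqref{prod} holds for every real index $r\ge2$ in place of $s$. Together with the usual composition estimates, it shows that $N\colon H^r\to H^{r-7/4}$ is Lipschitz on bounded sets. By \eqref{loc1}, $S(t)$ regains these $7/4$ derivatives at the cost of the integrable factor $t^{-7/8}$. The contraction principle gives existence, uniqueness and the blow-up alternative. Iterating the gain of derivatives gives smoothness for $t>0$.

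If $\|u\|_\infty$ is bounded, Moser's inequalities give
\[
\|N(u)\|_{H^{s-1}}\le C(1+\|\nabla u\|_\infty^2)\|u\|_{H^s}.
\]
The energy estimate for \eqref{ueq} then yields $\frac d{dt}\|u\|_{H^s}^2\le C(1+\|\nabla u\|_\infty^4)\|u\|_{H^s}^2$. This proves the last assertion of the lemma.

While $\|\bom\|_\infty<\frac12$, formula \eqref{merc} is a bijection between solutions of \eqref{LLG} and of \eqref{ueq} in $C_tH^s$. Proposition \ref{P1} follows.
\end{proof}

For \eqref{model}, use the bound $\|B(f,g)\|\lesssim\|f\|^{1/2}\|f_x\|^{1/2}\|g_x\|$. In the norm
\[
\sup_{0<t\le T}\big(\|U(t)\|+t^{1/2}\|U_x(t)\|\big),
\]
the Duhamel term is then a bilinear map of norm $\lesssim T^{1/4}$. The contraction principle gives the $L^2$ theory used in Section \ref{S7}. Persistence of regularity follows from $\|B(U,U)\|_{H^{r-1}}\le C_r\|U\|_\infty\|U\|_{H^r}$ for integers $r\ge1$.

\begin{thebibliography}{99}
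\bibitem{AKM} A. Axelsson, S. Keith and A. McIntosh, \emph{Quadratic estimates and functional calculi of perturbed Dirac operators}, Invent. Math. \textbf{163} (2006), 455--497.
\bibitem{BKR} D. Belitz, T. R. Kirkpatrick and A. Rosch, \emph{Theory of helimagnons in itinerant quantum systems}, Phys. Rev. B \textbf{73} (2006), 054431.
\bibitem{BKL} J. Bricmont, A. Kupiainen and G. Lin, \emph{Renormalization group and asymptotics of solutions of nonlinear parabolic equations}, Comm. Pure Appl. Math. \textbf{47} (1994), 893--922.
\bibitem{Bu} E. Bukieda, \emph{Nonlinear diffusive stability at the Eckhaus boundary in the case of short-wave destabilization}, arXiv:2612.07647.
\bibitem{CI} R. C\^ote and R. Ignat, \emph{Asymptotic stability of precessing domain walls for the Landau--Lifshitz--Gilbert equation in a nanowire with Dzyaloshinskii--Moriya interaction}, arXiv:2202.01005.
\bibitem{GW} Th. Gallay and C. E. Wayne, \emph{Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^2$}, Arch. Ration. Mech. Anal. \textbf{163} (2002), 209--258.
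\bibitem{GSWZ} J. Guillod, G. Schneider, P. Wittwer and D. Zimmermann, \emph{Nonlinear stability at the Eckhaus boundary}, SIAM J. Math. Anal. \textbf{50} (2018), 4699--4720.
\bibitem{HCW} M. Haberle, A. Chowdhary and Q. Wu, \emph{Nonlinear stability at the zigzag boundary}, arXiv:2012.04154.
\bibitem{Ha} K. Hayakawa, \emph{On nonexistence of global solutions of some semilinear parabolic differential equations}, Proc. Japan Acad. \textbf{49} (1973), 503--505.
\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{IMS} S. Ibrahim, C. Melcher and I. Shimizu, \emph{Asymptotic stability of Bloch wall for dispersive Landau--Lifshitz equation}, arXiv:2610.22978.
\bibitem{LN} M. Lakshmanan and K. Nakamura, \emph{Landau--Lifshitz equation of ferromagnetism: exact treatment of the Gilbert damping}, Phys. Rev. Lett. \textbf{53} (1984), 2497--2499.
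\bibitem{Le} H. A. Levine, \emph{Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$}, Arch. Ration. Mech. Anal. \textbf{51} (1973), 371--386.
\bibitem{LM} X. Li and C. Melcher, \emph{Lattice solutions in a Ginzburg--Landau model for a chiral magnet}, arXiv:2002.12225.
\bibitem{MR} C. Melcher and J. D. M. Rademacher, \emph{Pattern formation in axially symmetric Landau--Lifshitz--Gilbert--Slonczewski equations}, arXiv:1309.5523.
\bibitem{RL} L. Radzihovsky and T. C. Lubensky, \emph{Nonlinear smectic elasticity of helical state in cholesteric liquid crystals and helimagnets}, Phys. Rev. E \textbf{83} (2011), 051701.
\bibitem{Sc} G. Schneider, \emph{Diffusive stability of spatial periodic solutions of the Swift--Hohenberg equation}, Comm. Math. Phys. \textbf{178} (1996), 679--702.
\bibitem{Sh} I. Shimizu, \emph{Time decay estimates for localized perturbations around a helical state for the Landau--Lifshitz--Gilbert equation}, arXiv:2601.17941.
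\end{thebibliography}

\end{document}
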